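# Short Proofs for the Parameterized Complexity of Coordinated Motion Planning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coordinated Motion Planning asks for a collision-free schedule that takes $k$ robots to prescribed points of a rectangular grid, within a budget on the makespan (CMP-M) or on the total traveled length (CMP-L). Eiben, Ganian and Kanj proved that both problems are fixed-parameter tractable in $k$, that CMP-L is fixed-parameter tractable in its budget, and that CMP-M is NP-hard for makespan 26.

We give short proofs of this entire classification. For the parameter $k$, we keep the ordering argument of Kanj and Parsa and of de Berg et al., but dispense with linear and integer programming solvers. One dynamic program over binary digits solves both problems, and the proof uses no outside result. For CMP-L we also lower the dependence on $k$ from doubly to singly exponential. Our hardness proof uses a single kind of robot and works for every makespan $\ell\ge 3$.

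## 1 Introduction

How hard can it be to slide a few numbered tiles into place? Players of the 15-puzzle soon learn to find some solution, but finding a shortest one is another matter, and on larger boards it is NP-hard [12]. Coordinated Motion Planning (CMP) replaces the tiles by $k$ robots that move simultaneously on a rectangular grid. Each robot has its own destination, and no two may collide. In CMP-M the number of time steps is limited to $\ell$, and in CMP-L the total number of moves is limited to $\lambda$.

The main result of Eiben, Ganian and Kanj [6] is the following classification.

- **(A)** CMP-M and CMP-L are fixed-parameter tractable (FPT) parameterized by $k$.
- **(B)** CMP-L is FPT parameterized by $\lambda$.
- **(C)** CMP-M is NP-hard even for $\ell=26$.

Their proofs of (A) and (C) each run to many pages. In this paper, each takes about one.

### 1.1 Related Work

The proof of (A) in [6] bounds the number of turns in a solution. It classifies robots by their slack and reroutes them, with separate arguments for the two objectives and for narrow and wide grids. It then branches over combinatorial descriptions of a solution and applies Lenstra's integer programming algorithm [11] to each.

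Kanj and Parsa [10] shortened schedules of rectangular robots by jumping between configurations with the same relative order, moving first horizontally and then vertically. De Berg, Gudmundsson, Kramer, Rieck and Wong [2] used relative orders to obtain the simplest earlier proof of (A) that we know. They divide the configuration space of square robots into cells, enumerate the sequences of cells that a schedule may visit, and solve a linear program for each sequence. They carry the method over to grids, with running time $2^{2^{O(k\log k)}}$ times a polynomial for both objectives. Beyond full grids, CMP-L is FPT in $k$ on discretized simple polygons [5].

The proof of (C) in [6] reduces from planar satisfiability. It builds clause, variable and connection gadgets from streams and arrows of robots that have no time to spare. Hardness for constant makespan is also known on planar graphs [7], but a reduction to full grids has no obstacles with which to steer the robots. We know of no simpler proof of (C).

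### 1.2 Overview of the Results and Contributions

Our proof of (A), Theorem 5, has two steps. The first compresses any schedule to a bounded number of configurations. This is the idea of [2, 10], and we claim no novelty for it. The second finds those configurations one binary digit at a time, remembering only the carries. This device comes from the automata approach to arithmetic [3, 4, 15], and we prove what we need in a few lines. It replaces both the enumeration of cell sequences and the solver, so the whole proof is elementary. The running time matches that of [2]. As a supplement, Theorem 6 solves CMP-L by one shortest-path computation with parameter dependence $2^{O(k^2\log k)}$.

Statement (B) was already easy, and Theorem 7 reproves it for completeness.

The largest simplification concerns (C). In our reduction every robot runs left in all time steps but one, so its only decision is when to take that exceptional step. Collisions impose only the constraints $\ge$ and $\ne$ on these times, and this suffices to express graph coloring. Theorem 10 gives hardness for every $\ell\ge3$, and in particular for $\ell=26$. We do not revisit the by-products on disjoint paths obtained in [6].

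## 2 Preliminaries and Problem Definition

Let $[n]=\{1,\dots,n\}$. The grid $G$ has vertex set $[n]\times[m]$, and $\Delta$ denotes Manhattan distance. A *configuration* is a tuple $P=(P(1),\dots,P(k))$ of distinct gridpoints, the positions of the robots. We assume $k\ge2$.

A pair $(P,Q)$ of configurations is a *step* if $\Delta(P(i),Q(i))\le1$ for all $i$ and no two robots exchange positions. A *schedule* is a sequence of configurations in which each consecutive pair is a step. Its *makespan* is the number of steps, and its *length* is the total number of edge traversals. This is the model of [6].

**CMP-M**
**Given:** $n,m$, configurations $S$ and $T$, and $\ell\in\mathbb N$.
**Question:** Is there a schedule from $S$ to $T$ of makespan at most $\ell$?

**CMP-L** has a budget $\lambda$ in place of $\ell$ and asks for length at most $\lambda$.

We write $|I|$ for the size of an instance. Our algorithms allow all numbers to be given in binary. Our reduction produces grids of polynomial size, so it also applies when $G$ is given explicitly.

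## 3 CMP Parameterized by the Number of Robots

We first show that a solution can be described by few configurations, and then show how to find them. Both steps treat the two objectives together.

### 3.1 Canonical Solutions

The *type* of a configuration records, for every two robots, how their $x$-coordinates compare and how their $y$-coordinates compare ($<$, $=$ or $>$). It is determined by the number of robots strictly to the left of, and strictly below, each robot. Hence there are at most $k^{2k}$ types.

**Definition 1.** A *leg* is a pair $(P,Q)$ of configurations that is a step, or in which $P$ and $Q$ have the same type. Its *duration* is $\max_i\Delta(P(i),Q(i))$ and its *length* is $\sum_i\Delta(P(i),Q(i))$. A *plan* is a sequence of configurations from $S$ to $T$ in which each consecutive pair is a leg. Its duration and length are the sums of those of its legs.

Within a leg, the robots can ignore one another.

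**Lemma 2.** *Every plan can be expanded into a schedule whose makespan and length equal the duration and length of the plan.*

*Proof.* It suffices to expand a leg $(P,Q)$ in which $P$ and $Q$ have the same type. Let each robot $i$ move at full speed horizontally to the column of $Q(i)$, then vertically to $Q(i)$, and then wait. These routes stay in the grid and achieve the required makespan and length.

A coordinate that moves at unit speed from $a$ to $b$ and then stops has value $\operatorname{median}(a-t,\,b,\,a+t)$ after $t$ steps. This value increases strictly when both $a$ and $b$ do. Thus two coordinates that start moving at the same time, and are in the same strict order at both ends, remain in that order throughout.

Consider two robots. If their columns differ in $P$, they are in the same strict order in $Q$, so the $x$-coordinates stay strictly ordered. If they share a column in $P$, they also share one in $Q$. They then finish their horizontal motion at the same time, so the $y$-coordinates stay strictly ordered. In both cases the two robots neither meet nor exchange positions. ∎

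Conversely, every schedule can be compressed into a short plan. Put $N=2k^{2k}$.

**Lemma 3.** *For every schedule from $S$ to $T$ there is a plan with exactly $N$ configurations whose duration and length are at most the makespan and length of the schedule.*

*Proof.* The schedule is itself a plan. As long as two non-consecutive configurations have the same type, delete everything between them. The result is a plan, and by the triangle inequality neither its duration nor its length has grown. In the end each type occurs at most twice, so at most $N$ configurations remain. Pad the plan with copies of $T$. ∎

In particular, some optimal schedule has fewer than $4k^{2k}$ changes of direction per robot. The corresponding bound for CMP-M in [6] is doubly exponential.

### 3.2 Finding Canonical Solutions

A plan with $N$ configurations consists of few integers, but these may be large. The next lemma reduces the search to a bounded number of candidates.

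**Lemma 4.** *Let $f_1,\dots,f_r$ be affine functions on $\mathbb Z^D$ with integer constant terms and all other coefficients in $\{-1,0,1\}$, and let $B\in\mathbb N$. One can compute a set $Z$ of at most $(2D+1)^r$ integer vectors in $[0,2^B)^D$ with the following property: for every integer vector $z\in[0,2^B)^D$ there is $z'\in Z$ such that*
$$f_j(z)\ge0\iff f_j(z')\ge0\qquad\text{for all } j\in[r].$$
*The running time is $2^D(2D+1)^r$ times a polynomial in $B$ and the encoding size of the functions.*

*Proof.* Define the *$b$-carry* of an integer vector $z\in[0,2^b)^D$ as the tuple $\big(\lfloor f_j(z)/2^b\rfloor\big)_{j\in[r]}$. Since $|f_j(z)-f_j(0)|<D2^b$, there are at most $(2D+1)^r$ different $b$-carries. For a vector $\varepsilon\in\{0,1\}^D$ of new digits,
$$\left\lfloor \frac{f_j(z+2^b\varepsilon)}{2^{b+1}}\right\rfloor=\left\lfloor\frac{\lfloor f_j(z)/2^b\rfloor+f_j(\varepsilon)-f_j(0)}{2}\right\rfloor .$$
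So the $(b+1)$-carry of $z+2^b\varepsilon$ depends only on $\varepsilon$ and the $b$-carry of $z$.

Start with $Z_0=\{0\}$. To obtain $Z_{b+1}$, list all vectors $z+2^b\varepsilon$ with $z\in Z_b$ and $\varepsilon\in\{0,1\}^D$, and keep one for each $(b+1)$-carry that occurs. By induction, $Z_b$ realizes every $b$-carry. As $f_j(z)\ge0$ is equivalent to $\lfloor f_j(z)/2^B\rfloor\ge0$, we can take $Z=Z_B$. ∎

We can now prove (A).

**Theorem 5.** *CMP-M and CMP-L can be solved in time $2^{k^{O(k)}}|I|^{O(1)}$. In particular, both are FPT parameterized by the number of robots.*

*Proof.* By Lemmas 2 and 3, it suffices to look for a plan $P_1,\dots,P_N$ within the budget. Take as unknowns the coordinates of $P_1,\dots,P_N$, together with integers $e_{h,i}$ and $d_h$ for $h\in[N-1]$ and $i\in[k]$. Require that:

1. each $P_h$ consists of distinct points of $G$, with $P_1=S$ and $P_N=T$;
2. $\Delta(P_h(i),P_{h+1}(i))\le e_{h,i}\le d_h$ for all $h$ and $i$;
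3. for each $h$, either $P_h$ and $P_{h+1}$ have the same type, or $d_h\le1$ and no two robots exchange positions between them;
4. $\sum_h d_h\le\ell$ for CMP-M, or $\sum_{h,i}e_{h,i}\le\lambda$ for CMP-L.

Every solution gives a plan within the budget. Conversely, such a plan gives a solution with all entries in $[0,n+m]$, by taking the actual distances and durations for $e_{h,i}$ and $d_h$.

There are $D=O(kN)$ unknowns. The conditions form a Boolean combination of $r=O(k^2N)$ inequalities $f_j\ge0$ of the kind allowed in Lemma 4. Indeed, $|x-x'|+|y-y'|\le e$ amounts to the four inequalities $\pm(x-x')\pm(y-y')\le e$, and everything else, apart from condition 4, compares an unknown with another unknown or with a constant.

Apply Lemma 4 with $B=\lceil\log_2(n+m+1)\rceil$. If the instance is a YES-instance, then some vector in $Z$ satisfies the conditions, so we test them all. The running time follows from $2^D(2D+1)^r=2^{k^{O(k)}}$. ∎

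The algorithm returns a plan, from which Lemma 2 produces a schedule.

### 3.3 Minimizing the Total Traveled Length

The proof of (A) is complete, but for CMP-L we can save an exponential. We use a sliding argument in the tradition of Hanan [9]; related arguments for robots appear in [1, 10].

**Theorem 6.** *CMP-L can be solved in time $2^{O(k^2\log k)}|I|^{O(1)}$.*

*Proof.* Suppose that a schedule exists. By Lemmas 2 and 3, some plan with $N$ configurations has optimal length. Choose one that minimizes the sum of all its coordinates. Let $X$ be the set of its $x$-coordinates, so $|X|\le kN$. Call $1$, $n$ and the $x$-coordinates in $S$ and $T$ *special*.

Suppose that a maximal run $J$ of consecutive integers in $X$ contains no special value. For $\sigma\in\{-1,1\}$, add $\sigma$ to every $x$-coordinate of the plan that lies in $J$. This map is strictly increasing on $X$, stays within $[n]$, and keeps consecutive integers consecutive. It therefore preserves types and steps, and yields another plan. The length changes by $\sigma c$ for some $c$ independent of $\sigma$. Optimality forces $c=0$, and then $\sigma=-1$ contradicts the choice of the plan.

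Hence every $x$-coordinate is within $kN$ of one of at most $2k+2$ special values, and the analogous statement holds for $y$-coordinates. This leaves $k^{O(k)}$ candidate gridpoints and $k^{O(k^2)}$ candidate configurations. Join two candidates if they form a leg, weight the edge by the length of the leg, and compute a shortest path from $S$ to $T$. Every such path is a plan, and the optimal plan above uses only candidates. ∎

## 4 CMP Parameterized by the Objective Target

We first dispose of (B), and then turn to (C).

**Theorem 7.** *CMP-L is FPT parameterized by $\lambda$.*

*Proof.* Call robot $i$ *misplaced* if $S(i)\ne T(i)$, and reject if more than $\lambda$ robots are misplaced. The edges traversed in a solution form a subgraph with at most $\lambda$ edges, and no robot ever enters or leaves one of its components. In a component without a misplaced robot, all robots may as well stand still.

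We may thus assume that all moves take place within distance $\lambda$ of the start of a misplaced robot, and hence on $O(\lambda^3)$ known edges. Omitting the steps in which nobody moves leaves at most $\lambda$ steps. The solution is then determined by at most $\lambda$ pairs consisting of a time step and a directed edge. We try all $\lambda^{O(\lambda)}$ possibilities. ∎

### 4.1 Hardness of CMP-M for Small Makespans

Fix $\ell\ge3$. We pass through a labeling problem on wires that run from left to right and occasionally cross.

**Definition 8.** A *diagram* is a sequence $L_0,\dots,L_M$ of lists of distinct objects, called *wires*. Operation $j\in[M]$ turns $L_{j-1}$ into $L_j$ by inserting a new wire, deleting a wire, or swapping two neighboring wires. A *piece* is a pair $(w,j)$ such that $w$ occurs in both $L_{j-1}$ and $L_j$. A *labeling* gives each piece a label $\tau(w,j)\in[\ell]$ such that:

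- **(L1)** $\tau(w,j)\ge\tau(w,j+1)$ whenever both are defined;
- **(L2)** $\tau(w,j)\ne\tau(w',j)$ whenever operation $j$ swaps $w$ and $w'$.

The next lemma contains all the geometry of the reduction. Each piece becomes a robot, and its label becomes the time of that robot's exceptional step.

**Lemma 9.** *Given a diagram, one can construct in polynomial time an instance of CMP-M with makespan bound $\ell$ that is a YES-instance if and only if the diagram has a labeling.*

*Proof.* Take a grid with $M+\ell-1$ columns and as many rows as the longest list has entries. For a piece $(w,j)$, let $y$ and $y'$ be the positions of $w$ in $L_{j-1}$ and $L_j$, and note that $|y-y'|\le1$. Create a robot with
$$\text{start }(j+\ell-1,\;y)\qquad\text{and destination }(j,\;y').$$
The starts are distinct, and so are the destinations.

By appending waiting steps, we may consider schedules with exactly $\ell$ steps. Each robot must move left in exactly $\ell-1$ of them. In the remaining step it moves by $(0,y'-y)$, which means waiting if $y=y'$. Its route is determined by the time $\tau(w,j)\in[\ell]$ of this exceptional step, and every choice stays in the grid. We check that the two kinds of collision correspond to (L1) and (L2).

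*Meeting at a point.* Add $(t-\ell,0)$ to all positions at time $t$, which does not affect whether robots meet. In these moving coordinates, robot $(w,j)$ rests at $(j-1,y)$ while $t<\tau(w,j)$, and at $(j,y')$ from then on. Thus a point $(j,p)$ is used only by the robots $(w,j)$ and $(w,j+1)$, where $w$ is the $p$-th wire of $L_j$. The first is there when $t\ge\tau(w,j)$, and the second when $t<\tau(w,j+1)$. They avoid each other exactly when (L1) holds.

*Exchanging positions.* No robot moves right, so two robots can exchange positions only along a vertical edge, during simultaneous exceptional steps. Robot $(w,j)$ takes its exceptional step in column $j+\ell-\tau(w,j)$. Hence two robots exchange positions exactly when they have the same time $\tau$, belong to the same operation $j$, and that operation swaps their wires. This is what (L2) forbids. ∎

If labels were constant along wires, a labeling would simply be a proper coloring of crossing wires. We force them to be constant by comparing the sum of $\ell$ labels at the two ends of a bundle of wires. The reduction uses two classical facts.

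- Deciding whether a planar graph is 3-colorable is NP-hard [8].
- Every planar graph has a *visibility representation*, computable in polynomial time [13, 14]. The vertices are drawn as disjoint horizontal segments, called *bars*. Each edge is drawn as a vertical segment that joins the bars of its endpoints and meets no other bar.

**Theorem 10.** *For every fixed $\ell\ge3$, CMP-M is NP-hard when restricted to instances with makespan bound $\ell$.*

*Proof.* Given a planar graph $H$, we build a diagram that has a labeling if and only if $H$ is 3-colorable. Lemma 9 then completes the proof.

*Construction.* The list $L_0$ consists of $\ell-3$ *spare* wires, which are never deleted. Each vertex $v$ has a *cable* of three wires $v_1,v_2,v_3$. Let $K_v$ be the set of $\ell$ wires formed by this cable and the spare wires.

Call a swap *free* if it involves a spare wire or two wires of the same cable. To *mix* $K_v$, use free swaps to make its wires consecutive, and then reverse their order $\ell^2$ times. Each reversal consists of free swaps and swaps every pair of wires in $K_v$.

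Sweep a vertical line from left to right across a visibility representation of $H$. Between events, the list without its spare wires consists of the cables of the current bars, one after another in vertical order. There are three kinds of event, and simultaneous events are handled in the order listed.

1. *The bar of $v$ begins.* Insert the cable of $v$ in its place and mix $K_v$.
2. *The line reaches an edge $uv$.* No other cable lies between those of $u$ and $v$. Make $u_1$ and $v_1$ neighbors by free swaps, and swap them twice.
3. *The bar of $v$ ends.* Mix $K_v$ and delete the cable of $v$.

The diagram has polynomial size.

*From a coloring to a labeling.* Let $c$ be a proper coloring of $H$ with colors $1,2,3$. Use a constant label on each wire: $c(v)$ on $v_1$, the other two colors on $v_2$ and $v_3$, and $4,\dots,\ell$ on the spare wires. Then (L1) is trivial. Condition (L2) holds because every swap is free or involves $u_1$ and $v_1$ for an edge $uv$.

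*From a labeling to a coloring.* Fix a vertex $v$. By (L1), the sum of the labels on $K_v$ never increases. It lies between $\ell$ and $\ell^2$, so it drops fewer than $\ell^2$ times. Each of the two mixes of $K_v$ therefore contains a reversal during which no label on $K_v$ changes. By (L2), the labels during such a reversal are distinct, so they are exactly $1,\dots,\ell$.

The sum is thus the same at these two reversals. Since no label can increase, every label on $K_v$ is constant between them. Let $c(v)$ be the label of $v_1$ in this period, and let $C(v)$ be the set of three labels on the cable of $v$.

For an edge $uv$, the swap of $u_1$ and $v_1$ occurs within the periods of both $u$ and $v$. Hence $c(u)\ne c(v)$. Moreover $C(u)=C(v)$, because each is the complement in $[\ell]$ of the labels on the spare wires at that swap. So $c$ is a proper coloring that uses at most three colors on each component of $H$, and $H$ is 3-colorable. ∎

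## 5 Conclusion

Theorems 5, 7 and 10 recover the classification of [6], with hardness starting at makespan 3 rather than 26. The algorithms rest on no outside theorem beyond shortest-path computation, and the reduction rests on two classical facts about planar graphs. We leave two questions open.

1. Can CMP-M, like CMP-L, be solved in time $2^{k^{O(1)}}|I|^{O(1)}$?
2. What is the complexity of CMP-M on full grids for $\ell=2$?
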